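\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, paralist}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SP}{\mathfrak{S}}
\newcommand{\Schub}{\mathscr{S}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\Row}{\mathrm{Row}}
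\newcommand{\Col}{\mathrm{Col}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{Schubert complexes and divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Sam attached a linear complex to a permutation and a map of flagged
  vector bundles, and showed that it resolves a maximal
  Cohen--Macaulay module on the corresponding degeneracy locus when
  this locus has the expected codimension. We give a short proof of
  his theorem, over any field and over the integers. The complex of
  the longest permutation is a Koszul complex, and each of the others
  is obtained from a longer one by taking global sections on a
  projective line. The proof of acyclicity needs no standard basis, no
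  transition filtration and no K-theory. It does not assume the
  character formula of Kra\'skiewicz and Pragacz, which comes out as a
  byproduct.
\end{abstract}

\section*{Introduction.}

Consider a map $\phi \colon E \to F$ between vector bundles of rank
$n$ on a Cohen--Macaulay scheme $X$. If the locus where $\phi$ has
rank at most $k$ has the expected codimension, then it carries a
Cohen--Macaulay sheaf which is resolved by a Schur complex
\cite{ABW}. When $E$ has a flag of subbundles and $F$ has a flag of
quotients, there is a degeneracy locus $D_w(\phi)$ for each
permutation $w$, and Fulton \cite{flags} showed that its class is
given by the double Schubert polynomial $\SP_w(x,y)$.

Sam \cite{sam} found the complexes which belong to this setting. His
Schubert complex $\Schub_w(\phi)$ is a $\Z/2$-graded version of the
Schubert functor of Kra\'skiewicz and Pragacz \cite{KP}. His main
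theorem \cite[Theorem 3.8, Corollary 3.10]{sam} says that it is
acyclic when $D_w(\phi)$ has codimension $\ell(w)$, and that in the
generic case it resolves a Cohen--Macaulay module of rank one on
$D_w(\phi)$. Its Euler characteristic then gives Fulton's formula. The
proof in \cite{sam} is the only one we know of. It extends the
transition filtration of \cite{KP} to the graded setting, and
constructs a basis indexed by balanced labelings. The filtration
disposes of all the higher homology except $\Hs_1$. That group is
handled by a calculation in the K-theory of a flag variety, an
explicit study of annihilators, and the Buchsbaum--Eisenbud criterion.

Here we instead lift the recursion which defines $\SP_w$. Letting one
member of the flag of $E$ move in a projective line, twisting by
$\OO(-1)$ and taking $\Hs^1$ gives a functor $\XX_i$. Doing the same
for $F$ and taking $\Hs^0$ gives a functor $\YY_j$. If $ws_i$ and
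$s_jw$ are longer than $w$, then there are maps
\[
\XX_i \Schub_{ws_i} \surj \Schub_w \hookrightarrow \YY_j \Schub_{s_jw}.
\]
The two functors commute on the modules in question, so for a suitable
$j$ induction identifies both ends with $\XX_i \YY_j
\Schub_{s_jws_i}$. The left end has only scalar endomorphisms, so both
maps are isomorphisms. Hence every Schubert complex comes from a
Koszul complex by repeatedly taking global sections, and this
preserves acyclicity. The argument uses only the cohomology of vector
bundles on $\PP^1$. To describe the cokernel we also use, as
\cite{sam} does, that Schubert determinantal ideals define normal
varieties of the expected codimension.

Several of the ingredients are old. Descending from the longest
permutation along $\PP^1$-bundles goes back to \cite{BGG, demazure},
and is used for degeneracy loci in \cite{flags, KM}. Our functors are
twists of those of Demazure and Joseph \cite{demazure, joseph}.
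Pushing down a Koszul complex is the technique of Kempf, Lascoux and
Weyman \cite[Chapter 5]{weyman}, and Sam proposed trying it here with
Bott--Samelson varieties \cite[Remark 4.6]{sam}. In the ungraded case,
Magyar \cite{magyar} realized the duals of the modules of \cite{KP} as
spaces of sections on Bott--Samelson varieties, using vanishing
theorems for those varieties, and Anderson \cite{anderson} computed
their characters with a new filtration. The step which appears to be
new is the comparison of the two ends of the display above. It needs
both flags at once.

Section~\ref{sec:perm} fixes notation for permutations and their
ideals. Section~\ref{sec:functors} defines the double Schubert
functors and proves the recursion. The main theorem is proved in
Section~\ref{sec:complexes}. In Section~\ref{sec:loci} we deduce
Fulton's formula and make a few remarks. We use definitions from
\cite{sam}, but none of its results.

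\subsection*{Conventions.}

We write $K$ for a field, with no restriction on its characteristic.
Schemes are Noetherian and separated, and representations of algebraic
groups are rational. A character of a group also denotes the
corresponding one-dimensional representation. A complex is {\bf
  acyclic} if it has no homology in positive degrees. Statements in
\cite{sam} are numbered as in the arXiv version.

\section{Permutations and rank conditions.} \label{sec:perm}

\subsection{Preliminaries.}

Let $\Sigma_n$ be the symmetric group, with simple transpositions
$s_i$, length function $\ell$ and longest element $w_0$. We write
$ws_i > w$ if $\ell(ws_i) > \ell(w)$, that is, if $w(i) < w(i+1)$.
Likewise $s_jw > w$ means that $w^{-1}(j) < w^{-1}(j+1)$. Put
$\partial_i f = (f - s_i f)/(x_i - x_{i+1})$, where $s_i$ exchanges
$x_i$ and $x_{i+1}$. The {\bf double Schubert polynomials} of Lascoux
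and Sch\"utzenberger are determined by
\[
\SP_{w_0}(x,y) = \prod_{i+j \le n} (x_i - y_j), \qquad
\SP_w = \partial_i \SP_{ws_i} \quad \text{if } ws_i > w.
\]
By induction, $\SP_w$ is homogeneous of degree $\ell(w)$, and is
unchanged if the same constant is added to all $2n$ variables.

The {\bf diagram} of $w$ is
\[
D(w) = \{(i,j) \mid j < w(i),\ i < w^{-1}(j)\},
\]
where $(i,j)$ is the box in row $i$ and column $j$ of a matrix. It has
$\ell(w)$ boxes, and its transpose is $D(w^{-1})$.

\begin{lemma} \label{lem:diagram} Suppose that $ws_i > w$. Every
  column of $D(w)$ which meets row $i$ also meets row $i+1$. The
  diagram $D(ws_i)$ is obtained by exchanging these two rows and then
  adding the box $(i,w(i))$, which is the lowest box in its column.
\end{lemma}

\begin{proof} If $(i,j) \in D(w)$, then $j < w(i) < w(i+1)$. So
  $w^{-1}(j) > i+1$ and $(i+1,j) \in D(w)$. A box of $D(w)$ records an
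  inversion of $w$ by the position of the larger entry and the value
  of the smaller one. Passing to $ws_i$ exchanges two positions and
  creates one inversion, whose box is $(i,w(i))$. No box lies below
  it, because $w(i)$ is now in position $i+1$.
\end{proof}

\subsection{Schubert determinantal ideals.}

Let $E$ and $F$ be free modules over a commutative ring, with bases
$e_1, \dots, e_n$ and $f_1, \dots, f_n$. Set
\[
E_i = \langle e_1, \dots, e_i \rangle, \qquad
F_j = F / \langle f_{j+1}, \dots, f_n \rangle, \qquad
\n = \Hom(E,F).
\]
Let $\xi_{ij} \in \n$ send $e_i$ to $f_j$ and the other basis vectors
to $0$. Put $r_w(p,q) = \#\{i \le p \mid w(i) \le q\}$. For $\phi \in
\n$, let $I_w(\phi)$ be the ideal generated by the minors of size
$r_w(p,q)+1$ of the induced maps $E_p \to F_q$, for all $p$ and $q$.
(In \cite{sam} this ideal is indexed by $w^{-1}$.) The {\bf generic
  map} is $z = \sum z_{ij} \xi_{ij}$, defined over the polynomial ring
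$A$ in the variables $z_{ij}$. We write $I_w = I_w(z)$, and $Z_w =
\Spec A/I_w$ for the {\bf matrix Schubert variety}.

\begin{theorem} \label{thm:known} Let $A = K[z_{ij}]$.
  \begin{compactenum}[\rm (a)]
  \item The ideal $I_w$ is prime of height $\ell(w)$, and $Z_w$ is
    normal.
  \item The ring $A/I_w$ is Cohen--Macaulay, and its Hilbert function
    does not depend on $K$.
  \end{compactenum}
\end{theorem}

See \cite[\S 3]{flags} and \cite[Theorems A and B]{KM}. Normality
follows from that of Schubert varieties \cite[Theorem 3]{RR} by
\cite[Theorem 2.4.3]{KM}. Part (b) is not needed until
Corollary~\ref{cor:global}.

\begin{lemma} \label{lem:ideal} If $s_jw > w$, then $I_w$ is generated
  by the minors with $q \ne j$, and $I_w \subseteq I_{s_jw}$.
\end{lemma}

\begin{proof} If $p < w^{-1}(j)$, then $r_w(p,j) = r_w(p,j+1)$, so the
  minors for $(p,j)$ are among those for $(p,j+1)$. Otherwise
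  $r_w(p,j) = r_w(p,j-1)+1$, and Laplace expansion writes them in
  terms of those for $(p,j-1)$. Finally, $r_w(p,q) = r_{s_jw}(p,q)$
  for $q \ne j$.
\end{proof}

\section{Double Schubert functors.} \label{sec:functors}

\subsection{Constructions.}

Let $W = W_0 \oplus W_1$ be a free $\Z/2$-graded module. The Koszul
sign rule applies to all tensor products, and in particular to the
action of $\Sigma_r$ on $W^{\otimes r}$. Over $\Z$, let $\D^r W
\subseteq W^{\otimes r}$ be the invariants, and let $\ext^r W$ be the
largest torsion-free quotient of $W^{\otimes r}$ on which $\Sigma_r$
acts by the sign character. Over other rings we extend scalars. Thus
\[
\D^r W = \bigoplus_k \D^k W_0 \otimes \ext^{r-k} W_1, \qquad
\ext^r W = \bigoplus_k \ext^k W_0 \otimes \Sym^{r-k} W_1,
\]
with ordinary divided, exterior and symmetric powers on the right. The
maps $\D^r W \to W^{\otimes r}$ and $W^{\otimes r} \to \ext^r W$ are
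comultiplication and multiplication.

Let $V = E \oplus F$, with $E$ even and $F$ odd. Suppose that $D(w)$
has $a_i$ boxes in row $i$ and $c_j$ boxes in column $j$. Comultiply
along the rows, multiply along the columns, and project. This gives
\begin{equation} \label{eq:Phi}
  \Phi_w \colon \Row_w = \bigotimes_i \D^{a_i}(E_i \oplus F)
  \longrightarrow V^{\otimes D(w)} \longrightarrow
  \bigotimes_j \ext^{c_j}(E \oplus F_j) = \Col_w.
\end{equation}
The {\bf double Schubert functor} $\Schub_w = \Schub_w(E,F)$ is the
image of $\Phi_w$. This is the definition in \cite[(2.6)]{sam}, except
that the $j$th factor of the target there has $E_{w^{-1}(j)}$ in place
of $E$, which gives the same image.

We grade these modules by the degree in $E$, which runs from $0$ to
$\ell(w)$. Each $\phi \in \n$ is an odd endomorphism of $V$. It acts
on \eqref{eq:Phi} as a derivation of degree $-1$ and square zero. The
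{\bf Schubert complex} $\Schub_w(\phi)$ is $\Schub_w$ with this
differential.

From here until Corollary~\ref{cor:char} we work over an algebraically
closed field $K$. Let $B$ be the Borel subgroup of $G = \GL(E) \times
\GL(F)$ which preserves both flags. Let $x_i$ and $y_j$ be its
characters on $E_i/E_{i-1}$ and $\ker(F_j \to F_{j-1})$, and write
$\ch$ for the formal character of a $B$-module. For a subgroup $B
\subseteq P \subseteq G$, a {\bf $(P,\n)$-module} is a
finite-dimensional $P$-module $N$ with an action of the exterior
algebra $\ext \n$ such that $\n \otimes N \to N$ is $P$-equivariant.
Its grading is given by the center of $\GL(E)$. The dual $N^*$ is
again such a module, with $\n$ acting by transposes. The submodule
generated by $m \in N$ is $\ext \n \cdot \langle Pm \rangle$.

The map $\Phi_w$ is a map of $(B,\n)$-modules. Note that all of
$\GL(F)$ acts on $\Row_w$, and all of $\GL(E)$ acts on $\Col_w$. The
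next lemma is the graded form of an observation in \cite{KP}; see also
\cite[Remark 2.2]{lam}.

\begin{lemma} \label{lem:cyclic} The $(B,\n)$-module $\Schub_w$ is
  generated by the nonzero weight vector
  \[
  u_w = \bigotimes_j \bigwedge_{i \,:\, (i,j) \in D(w)} e_i .
  \]
\end{lemma}

\begin{proof} It is the image of $\bigotimes_i e_i^{(a_i)}$, so we
  show that this vector generates $\Row_w$. Since $e_i$ occurs only in
  its $i$th factor, applying the $\xi_{ij}$ produces every
  $\bigotimes_i e_i^{(k_i)} \omega_i$ with $\omega_i \in \ext^{a_i -
    k_i} F$. An element of $B \cap \GL(E)$ then replaces the $e_i$ by
  arbitrary vectors $v_i \in E_i \setminus E_{i-1}$, chosen
  independently. The divided powers $v_i^{(k_i)}$ span $\D^{k_i} E_i$
  because $K$ is infinite.
\end{proof}

\begin{lemma} \label{lem:koszul} Suppose that $D(w)$ is a Young
  diagram in the upper left corner. Then $\Schub_w$ is free of rank
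  one over the exterior algebra on the $\xi_{ij}$ with $(i,j) \in
  D(w)$, and the other $\xi_{ij}$ act as zero. Hence $\Schub_w(z)$ is
  the Koszul complex on the $z_{ij}$ with $(i,j) \in D(w)$, and $\ch
  \Schub_w = \prod_{(i,j) \in D(w)} (x_i + y_j)$.
\end{lemma}

\begin{proof} Here $u_w = \bigotimes_k e_1 \wedge \dots \wedge
  e_{c_k}$ spans a $B$-stable line, so $\Schub_w = \ext \n \cdot u_w$.
  The operator $\xi_{ij}$ is zero on the factors with $k < j$, since
  $f_j = 0$ in $F_k$. If $(i,j) \notin D(w)$, then $e_i$ does not
  occur in the other factors of $u_w$, so $\xi_{ij} u_w = 0$. Now
  apply all $\xi_{ij}$ with $(i,j) \in D(w)$ to $u_w$, one column at a
  time from right to left. Those of column $j$ change only the $j$th
  factor, and the result is $\pm \bigotimes_j f_j^{c_j} \ne 0$. This
  proves freeness, because every nonzero ideal of an exterior algebra
  contains the top exterior power.
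\end{proof}

The {\bf dual pair} $(F^*,E^*)$ has a flag of subspaces $F_j^*$ and a
flag of quotients $E_i^*$. It has the same $G$, $B$ and $\n$ as
$(E,F)$.

\begin{lemma} \label{lem:dual} As $(B,\n)$-modules, $\Schub_w(E,F)^*
  \cong \Schub_{w^{-1}}(F^*,E^*)$.
\end{lemma}

\begin{proof} First work over $\Z$. Let $L$ be an odd free module of
  rank one, and put $W^\vee = W^* \otimes L$. Then $(W^\vee)^{\otimes
    r} = (W^{\otimes r})^* \otimes L^{\otimes r}$, and $\Sigma_r$ acts
  on $L^{\otimes r}$ by the sign character. So the transposes of $\D^r
  W \to W^{\otimes r}$ and $W^{\otimes r} \to \ext^r W$ are
  $(W^\vee)^{\otimes r} \to \ext^r W^\vee$ and $\D^r W^\vee \to
  (W^\vee)^{\otimes r}$. We have $(E_i \oplus F)^\vee = F^* \oplus
  E_i^*$ and $(E \oplus F_j)^\vee = F_j^* \oplus E^*$, with the first
  summands even. As $D(w^{-1})$ is the transpose of $D(w)$, the
  transpose of $\Phi_w$ is, up to sign, the map $\Phi_{w^{-1}}$ of the
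  dual pair.

  This remains true over $K$, where the image of the transpose is dual
  to the image. The identification is $B$-equivariant. It matches the
  actions of $\n$ up to a sign which depends only on the degree, and
  we remove this sign by negating suitable graded pieces.
\end{proof}

\subsection{Two functors.}

For a $B$-module $N$, let $\Hs^k(P/B,N)$ be the cohomology of the
bundle $P \times^B N$ on $P/B$. We recall two basic facts
\cite[Chapters I.3--I.5]{jantzen}. If $W$ is a $P$-module, then
\[
\Hom_P(W, \Hs^0(P/B,N)) = \Hom_B(W,N), \qquad
\Hs^k(P/B, W \otimes N) = W \otimes \Hs^k(P/B,N).
\]
The first is Frobenius reciprocity, given by evaluation at the base
point, and the second is the tensor identity. If $N$ is a
$(B,\n)$-module, then the tensor identity for $W = \n$ makes
$\Hs^k(P/B,N)$ a $(P,\n)$-module. Concretely, $\xi \in \n$ acts
through the bundle endomorphism $(g,m) \mapsto (g, (g^{-1} \cdot
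\xi)m)$. So Serre duality and Leray spectral sequences respect this
action.

For $1 \le i,j < n$, let $P_i \subset G$ be the stabilizer of all
members of the two flags other than $E_i$, and let $Q_j$ be the
stabilizer of all members other than $F_j$. Then $P_i/B$ and $Q_j/B$
are projective lines, on which $x_{i+1}^{-1}$ and $y_j^{-1}$
respectively give $\OO(-1)$. Define
\[
\XX_i N = \Hs^1(P_i/B,\, N \otimes x_{i+1}^{-1}), \qquad
\YY_j N = \Hs^0(Q_j/B,\, N \otimes y_j^{-1}).
\]
On $\PP^1$, the functor $\Hs^0$ is left exact, $\Hs^1$ is right exact,
and both vanish on $\OO(-1)$. So the tensor identity gives
\begin{align}
  \Hs^0(P_i/B,\, N \otimes x_{i+1}^{-1}) &= 0 \quad \text{if $N$ is a
    $B$-submodule of a $P_i$-module,} \label{eq:van0} \\
  \Hs^1(Q_j/B,\, N \otimes y_j^{-1}) &= 0 \quad \text{if $N$ is a
    $B$-quotient of a $Q_j$-module.} \label{eq:van1}
\end{align}
Both apply to $N = \Schub_w$, since $\Row_w \surj \Schub_w \subseteq
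\Col_w$.

\begin{lemma} \label{lem:commute} For all $w$, $i$ and $j$,
  \begin{compactenum}[\rm (a)]
  \item $\ch \XX_i \Schub_w = \partial_i \ch \Schub_w$, and
  \item $\XX_i \YY_j \Schub_w \cong \YY_j \XX_i \Schub_w$ as
    $(B,\n)$-modules.
  \end{compactenum}
\end{lemma}

\begin{proof} (a) By the cohomology of line bundles on $\PP^1$, the
  Euler characteristic $\ch \Hs^0 - \ch \Hs^1$ of a character $\mu$ on
  $P_i/B$ is $-\partial_i(x_{i+1}\mu)$. By additivity, that of
  $\Schub_w \otimes x_{i+1}^{-1}$ is $-\partial_i \ch \Schub_w$. Now
  use \eqref{eq:van0}.

  (b) Consider $\Hs^1$ of $\Schub_w \otimes x_{i+1}^{-1} y_j^{-1}$ on
  $P_iQ_j/B = P_i/B \times Q_j/B$. By \eqref{eq:van1}, only the zeroth
  direct image under the first projection can be nonzero, so the Leray
  spectral sequence identifies this group with $\XX_i \YY_j \Schub_w$.
  By \eqref{eq:van0}, only the first direct image under the second
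  projection can be nonzero, so the group is also $\YY_j \XX_i
  \Schub_w$.
\end{proof}

The canonical bundle of $P_i/B$ is given by $x_i x_{i+1}^{-1}$. So for
a $(B,\n)$-module $N$, Serre duality reads
\begin{equation} \label{eq:serre}
  (\XX_i N)^* = \Hs^0(P_i/B,\, N^* \otimes x_i).
\end{equation}
This has two consequences. First, the group $P_j$ and the character
$x_j$ of the dual pair are our $Q_j$ and $y_j^{-1}$. Hence, by
Lemma~\ref{lem:dual},
\begin{equation} \label{eq:swap}
  \bigl(\YY_j \Schub_w(E,F)\bigr)^* \cong \XX_j
  \Schub_{w^{-1}}(F^*,E^*).
\end{equation}

Second, the transpose of evaluation at the base point is a map of
$(B,\n)$-modules
\[
\eta \colon N \otimes x_i^{-1} \to \XX_i N.
\]
Its image generates $\XX_i N$ under $P_i$, because a section which
vanishes at every point is zero. Every map of $(B,\n)$-modules from $N
\otimes x_i^{-1}$ to a $(P_i,\n)$-module $N'$ factors as $\theta \eta$
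for a map of $(P_i,\n)$-modules $\theta \colon \XX_i N \to N'$.
Indeed, Frobenius reciprocity provides a $P_i$-equivariant $\theta$.
It commutes with $\n$ on the image of $\eta$, and hence everywhere.

\subsection{A recursion.}

The contraction in the next proof is a variant of a map used in
\cite[Theorem 2.13]{sam}.

\begin{lemma} \label{lem:onto} Suppose that $ws_i > w$. There is a
  surjection of $(B,\n)$-modules $\XX_i \Schub_{ws_i} \to \Schub_w$,
  and every endomorphism of the $(B,\n)$-module $\XX_i \Schub_{ws_i}$
  is a scalar.
\end{lemma}

\begin{proof} Put $v = ws_i$ and $j = w(i)$. Let $s \in P_i$ exchange
  $e_i$ and $e_{i+1}$, and let $U \subset B$ be the root subgroup
  $e_{i+1} \mapsto e_{i+1} + te_i$. Since $BsU$ is dense in $P_i$, a
  vector $m$ in a $P_i$-module satisfies
  \begin{equation} \label{eq:dense}
    \langle P_i m \rangle = \langle B s m \rangle \quad \text{if $m$
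      is fixed by $U$.}
  \end{equation}
  By Lemma~\ref{lem:diagram}, each tensor factor of $su_w$ or of $u_v$
  which contains $e_{i+1}$ also contains $e_i$. So $U$ fixes both
  vectors. Taking $m = su_w$ in \eqref{eq:dense} and using
  Lemma~\ref{lem:cyclic}, we see that $\Schub_w$ is a
  $(P_i,\n)$-submodule of $\Col_w$.

  The lowest box in column $j$ of $D(v)$ is $(i,j)$, so $\Schub_v$
  lies in the submodule of $\Col_v$ whose $j$th factor is an exterior
  power of $E_i \oplus F_j$. Contract this factor with the projection
  $E_i \oplus F_j \to E_i/E_{i-1}$. The projection is even and
  $B$-equivariant, and it kills the image of each element of $\n$. So
  we get a map of $(B,\n)$-modules $\Schub_v \otimes x_i^{-1} \to
  \Col_w$. By Lemma~\ref{lem:diagram} it sends the generator $u_v$ to
  $\pm su_w \in \Schub_w$, so it lands in $\Schub_w$. It therefore
  induces a map of $(P_i,\n)$-modules $\theta \colon \XX_i \Schub_v
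  \to \Schub_w$.

  Now let $m = \eta(u_v)$. Then $\theta(sm) = \pm u_w$, so $\theta$ is
  onto. The vector $m$ is fixed by $U$ and generates $\XX_i \Schub_v$
  as a $(P_i,\n)$-module. By \eqref{eq:dense}, the weight vector $sm$
  generates it as a $(B,\n)$-module. If we give $x_k$ height $k$ and
  $y_k$ height $-k$, then all roots of $B$ and all weights of $\n$
  have negative height. So $sm$ spans its weight space. Any
  endomorphism multiplies $sm$ by a scalar, and hence is that scalar.
\end{proof}

\begin{theorem} \label{thm:recursion} There are isomorphisms of
  $(B,\n)$-modules
  \begin{compactenum}[\rm (a)]
  \item $\Schub_w \cong \XX_i \Schub_{ws_i}$ whenever $ws_i > w$, and
  \item $\Schub_w \cong \YY_j \Schub_{s_jw}$ whenever $s_jw > w$.
  \end{compactenum}
\end{theorem}

\begin{proof} We use descending induction on $\ell(w)$. By
  \eqref{eq:swap} and Lemma~\ref{lem:dual}, (b) for $w$ is the dual of
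  (a) for $w^{-1}$ and the dual pair. So it suffices to show that the
  surjection of Lemma~\ref{lem:onto} is injective.

  Suppose first that $ws_i = w_0$. Then $D(w_0) = \{(p,q) \mid p+q \le
  n\}$, and $D(w)$ is this staircase without the corner $(i,n-i)$. By
  Lemma~\ref{lem:koszul}, $\ch \Schub_{w_0} = (x_i + y_{n-i}) \ch
  \Schub_w$, and $\ch \Schub_w$ is symmetric in $x_i$ and $x_{i+1}$.
  Lemma~\ref{lem:commute}(a) gives $\ch \XX_i \Schub_{w_0} = \ch
  \Schub_w$, so the two modules have the same dimension.

  Otherwise, choose $j$ with $s_jws_i > ws_i$. Then $\ell(s_jws_i) =
  \ell(w) + 2$, so $s_jws_i > s_jw > w$. By induction and
  Lemma~\ref{lem:commute}(b),
  \[
  \XX_i \Schub_{ws_i} \cong \XX_i \YY_j \Schub_{s_jws_i} \cong \YY_j
  \XX_i \Schub_{s_jws_i} \cong \YY_j \Schub_{s_jw}.
  \]
  Dualizing Lemma~\ref{lem:onto} for $w^{-1}$ gives an injection
  $\Schub_w \to \YY_j \Schub_{s_jw}$. The composition
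  \[
  \XX_i \Schub_{ws_i} \surj \Schub_w \hookrightarrow \YY_j
  \Schub_{s_jw} \cong \XX_i \Schub_{ws_i}
  \]
  is nonzero because $\Schub_w \ne 0$, and it is a scalar by
  Lemma~\ref{lem:onto}. So the first map is injective.
\end{proof}

\begin{corollary} \label{cor:char} Over every field, $\ch \Schub_w =
  \SP_w(x,-y)$. Over every commutative ring, the graded pieces of
  $\Schub_w$ are free, and their formation commutes with base change.
\end{corollary}

\begin{proof} The character is given by Lemma~\ref{lem:koszul} for
  $w_0$, and then by Theorem~\ref{thm:recursion}(a) and
  Lemma~\ref{lem:commute}(a). In particular, the integer matrix
  $\Phi_w$ has the same rank over all fields. So its cokernel over
  $\Z$ is free, and the rest follows.
\end{proof}

\section{Schubert complexes.} \label{sec:complexes}

\subsection{Acyclicity.}

\begin{theorem}[Sam] \label{thm:main} Let $z$ be the generic map over
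  $A = K[z_{ij}]$, and put $M_w = \Hs_0(\Schub_w(z))$.
  \begin{compactenum}[\rm (a)]
  \item The complex $\Schub_w(z)$ is acyclic. The module $M_w$ is
    Cohen--Macaulay of codimension $\ell(w)$, and its annihilator is
    $I_w$.
  \item The module $M_w$ is a line bundle on the smooth locus of
    $Z_w$, whose complement has codimension at least $2$ in $Z_w$.
  \item The generic Schubert complex over $\Z[z_{ij}]$ is acyclic, and
    its cokernel is a free abelian group.
  \end{compactenum}
\end{theorem}

The plan is to carry acyclicity and the equation $I_w M_w = 0$ down
from $w_0$ with the functors $\YY_j$. The length of the complex then
determines the annihilator, and the rank can be read off at a
permutation matrix.

\begin{proof} By faithful flatness we may assume in (a) and (b) that
  $K$ is algebraically closed.

  \medskip \noindent {\bf Step 1.} The complex is acyclic, and $I_w
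  M_w = 0$. \medskip

  By Lemma~\ref{lem:koszul}, $\Schub_{w_0}(z)$ is the Koszul complex
  on the $z_{ij}$ with $i+j \le n$. These variables generate
  $I_{w_0}$, so the claim holds for $w_0$. If $w \ne w_0$, choose $v =
  s_jw > w$, and assume the claim for $v$.

  The complex $C = \Schub_v(z)$ is $A \otimes \Schub_v$, with the
  differential given by the $G$-invariant element $z \in A \otimes
  \n$. Since $A$ is a $G$-module, the tensor identity and
  Theorem~\ref{thm:recursion}(b) give $\YY_j C \cong \Schub_w(z)$ as
  complexes of $A$-modules. As $C$ is acyclic, it breaks into exact
  sequences of $B$-modules
  \[
  0 \to N_{k+1} \to C_k \to N_k \to 0 \quad (k \ge 0), \qquad N_0 =
  M_v.
  \]
  Each $N_k$ is a quotient of the $Q_j$-module $A \otimes \Row_v$, so
  these sequences remain exact under $\YY_j$ by \eqref{eq:van1}. Hence
  $\Schub_w(z)$ is acyclic, and
  \begin{equation} \label{eq:M}
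    M_w \cong \YY_j M_v.
  \end{equation}
  By Lemma~\ref{lem:ideal}, $I_w$ is $Q_j$-stable and is contained in
  $I_v$. So the multiplication map $I_w \otimes M_w \to M_w$ is
  obtained by applying $\YY_j$ to $I_w \otimes M_v \to M_v$, which is
  zero.

  \medskip \noindent {\bf Step 2.} The module $M_w$ is
  Cohen--Macaulay, with annihilator $I_w$. \medskip

  The complex is nonzero and linear, so it is a minimal free
  resolution and $M_w \ne 0$. Its length is at most $\ell(w)$, so the
  annihilator of $M_w$ has height at most $\ell(w)$. This annihilator
  contains $I_w$, which is prime of height $\ell(w)$, so the two are
  equal. The projective dimension of $M_w$ is thus equal to its
  codimension. This proves (a).

  \medskip \noindent {\bf Step 3.} The module $M_w$ has rank one on
  $Z_w$. \medskip

  All boxes in row $i$ of $D(w)$ lie to the left of column $w(i)$, so
  $\Phi_w$ factors through $\bigotimes_i \D^{a_i}(E_i \oplus
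  F_{w(i)})$. Taking $\Hs_0$, we see that the fiber of $M_w$ at a
  point $\phi \in \n$ is a quotient of
  \[
  \bigotimes_i \ext^{a_i} \coker(\phi \colon E_i \to F_{w(i)}).
  \]
  Take the point of $Z_w$ defined by $\phi(e_k) = f_{w(k)}$. The $i$th
  cokernel has as a basis the $f_j$ with $(i,j) \in D(w)$, so its
  dimension is $a_i$. The fiber therefore has dimension at most $1$.
  Since $M_w$ is faithful over the domain $A/I_w$, its rank is $1$. A
  maximal Cohen--Macaulay module over a regular local ring is free,
  and $Z_w$ is normal, so (b) follows.

  \medskip \noindent {\bf Step 4.} We pass to the integers. \medskip

  The generic complex over $\Z$ is graded, and each strand $C$ is a
  finite complex of finitely generated free abelian groups. By (a) and
  Corollary~\ref{cor:char}, $C/pC$ is acyclic for every prime $p$. The
  universal coefficient theorem shows that $\Hs_k(C) = 0$ for $k > 0$
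  and that $\Hs_0(C)$ is torsion-free.
\end{proof}

Now let $\phi \colon E \to F$ be a map of vector bundles of rank $n$
on a scheme $X$, with complete flags of subbundles $E_i$ and quotient
bundles $F_j$. The map \eqref{eq:Phi} does not depend on the choice of
bases, so by Corollary~\ref{cor:char} it defines a complex of vector
bundles $\Schub_w(\phi)$. Locally this is a base change of the generic
complex over $\Z$. The {\bf degeneracy locus} $D_w(\phi)$ is the
subscheme defined by $I_w(\phi)$.

\begin{corollary} \label{cor:global} Suppose that $X$ is
  Cohen--Macaulay and that $D_w(\phi)$ has codimension $\ell(w)$.
  \begin{compactenum}[\rm (a)]
  \item The complex $\Schub_w(\phi)$ is acyclic. Its cokernel $\LL$ is
    a Cohen--Macaulay sheaf on $D_w(\phi)$ whose support is all of
    $D_w(\phi)$.
  \item The scheme $D_w(\phi)$ is Cohen--Macaulay.
  \item The sheaf $\LL$ is a line bundle on $D_w(\phi)$ away from the
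    points $x$ such that $\phi(x)$ lies in the singular locus of
    $Z_w$, a subset of codimension at least $2$ in $Z_w$.
  \end{compactenum}
\end{corollary}

\begin{proof} Let $A = \Z[z_{ij}]$. Recall that a module is {\bf
    perfect} if its projective dimension equals its grade. We use the
  standard theorem on generic perfection \cite[Theorems 3.3 and
  3.5]{BV}. Let $N$ be a finitely generated $A$-module which is free
  over $\Z$, and whose reduction modulo each prime is perfect of grade
  $g$. Then $N$ is perfect of grade $g$. If $R$ is a Noetherian
  $A$-algebra and $N \otimes_A R$ is nonzero of grade at least $g$,
  then $N \otimes_A R$ is perfect of grade $g$, and a free resolution
  of $N$ of length $g$ remains acyclic over $R$.

  By Theorems~\ref{thm:main} and \ref{thm:known}, this applies to
  $M_w$ and to $A/I_w$ with $g = \ell(w)$. Both are free over $\Z$, so
  the case $K = \Q$ shows that $I_w M_w = 0$ and that $A/I_w$ is a
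  domain. They have the same support, as this is true over every
  field. Take $R = \OO_{X,x}$. If $x \in D_w(\phi)$, then $I_w R$ has
  grade at least $\ell(w)$, and (a) and (b) hold at $x$ because
  perfect modules over $R$ are Cohen--Macaulay. At the other points,
  $\Schub_w(\phi)$ is a base change of a split exact complex.

  Finally, suppose that $\phi(x)$ is a smooth point of $Z_w$ over the
  residue field of $x$, and let $\mathfrak{p}$ be the image of $x$ in
  $\Spec A$. By Theorem~\ref{thm:main}(b) and Nakayama's lemma,
  $(M_w)_{\mathfrak{p}}$ is cyclic. It has full support over the
  domain $(A/I_w)_{\mathfrak{p}}$, so it is free of rank one over this
  ring. Base change gives (c).
\end{proof}

The proof of acyclicity works over any Noetherian ring in which
$I_w(\phi)$ has depth at least $\ell(w)$.

\subsection{Examples.}

\begin{example} Let $w = 132$, so that $D(w) = \{(2,2)\}$ and $s_1w =
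  231$. The complex for $231$ is the Koszul complex
  \[
  \ext^2 E_2 \to E_2 \otimes F_1 \to F_1^{\otimes 2}.
  \]
  On the line $Q_1/B$ of rank one quotients of $F_2$, the module $F_1$
  becomes $\OO(1)$. After twisting by $\OO(-1)$, the terms are $\ext^2
  E_2 \otimes \OO(-1)$, $E_2 \otimes \OO$ and $\OO(1)$. Their sections
  form the complex $0 \to E_2 \to F_2$, which is $\Schub_{132}(z)$.
\end{example}

\begin{example} The exceptional set in \cite[Corollary 3.10(c)]{sam}
  comes from the generic case, and is said there to have codimension
  $2$. This codimension has to be measured in $Z_w$, as in
  Corollary~\ref{cor:global}(c). Indeed, take $w = 132$ and $\phi =
  \mathrm{diag}(t,t,1)$ on $\Spec K[t]$. Then $D_w(\phi) = \Spec
  K[t]/(t^2)$ has the expected codimension, but $\LL =
  (K[t]/(t))^{\oplus 2}$ is nowhere a line bundle on it.
\end{example}

\section{Degeneracy loci.} \label{sec:loci}

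\subsection{Fulton's formula.}

Let $X$ be an equidimensional Cohen--Macaulay scheme of finite type
over $K$, and let $\phi$ be as in Corollary~\ref{cor:global}. Let
$\alpha_i$ and $\beta_j$ be the classes of the line bundles
$E_i/E_{i-1}$ and $\ker(F_j \to F_{j-1})$. In this subsection we put
$x_i = -c_1(\alpha_i)$ and $y_j = -c_1(\beta_j)$.

Filter the Grothendieck group $\mathrm{K}(X)$ of coherent sheaves by
dimension of support. Sending a subvariety to its structure sheaf
defines a map $\gamma \colon \mathrm{A}_*(X) \to \gr \mathrm{K}(X)$
from the Chow groups. It takes the top-dimensional cycle of a sheaf to
the class of that sheaf, it turns $-c_1(L)$ into multiplication by $1
- [L]$ for a line bundle $L$, and its kernel is torsion (see
\cite[Example 15.1.5 and \S 18.3]{intersection}).

\begin{theorem}[Fulton, Sam] If $D_w(\phi)$ has codimension $\ell(w)$,
  then
  \[
  [D_w(\phi)] = \SP_w(x,y) \cap [X],
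  \]
  and $\gamma$ sends this class to the Euler characteristic of
  $\Schub_w(\phi)$.
\end{theorem}

\begin{proof} The terms of the complex are the bundles associated with
  the graded pieces of the $B$-module $\Schub_w$. So
  Corollaries~\ref{cor:char} and \ref{cor:global} give, as in
  \cite[Lemma 3.6]{sam},
  \[
  [\LL] = \sum_k (-1)^k [\Schub_w(\phi)_k] = \SP_w(-\alpha,-\beta) =
  \SP_w(1-\alpha,1-\beta).
  \]
  In $\gr \mathrm{K}(X)$, the right side is $\gamma(\SP_w(x,y) \cap
  [X])$.

  Next we show that the cycle of $\LL$ is $[D_w(\phi)]$. Let
  $(R,\mathfrak{m})$ be the local ring of $X$ at a generic point of
  $D_w(\phi)$. Let $t$ be the sequence of the $n^2$ elements $z_{ij} -
  \phi_{ij}$, and let $S$ be the localization of $R[z_{ij}]$ at
  $(\mathfrak{m},t)$. It is Cohen--Macaulay, and flat over $A =
  K[z_{ij}]$. By Corollary~\ref{cor:global}, $M_w \otimes_A S$ and
  $S/I_wS$ are Cohen--Macaulay of dimension $n^2$. Their quotients by
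  $t$ are the stalks of $\LL$ and $\OO_{D_w(\phi)}$. So $t$ is a
  system of parameters for both modules, and the lengths of these
  stalks are their multiplicities with respect to $t$ \cite[\S
  4.7]{BH}. Since $M_w$ has rank one, there is an injection $A/I_w \to
  M_w$ whose cokernel is killed by a nonzero element of $A/I_w$. By
  flatness this element is a nonzerodivisor on $S/I_wS$, so over $S$
  the cokernel has dimension less than $n^2$. Hence the multiplicities
  agree.

  This proves the theorem up to torsion in $\mathrm{A}_*(X)$. The
  torsion is removed by the usual passage to a universal case (compare
  \cite[\S 8]{flags}). Replace $X$ by the space of embeddings of $E$
  and $F$ in a trivial bundle of large rank. This space is open in a
  vector bundle over $X$, with complement of large codimension, so the
  Chow group in codimension $\ell(w)$ is unchanged. Now $\phi$ and the
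  flags are pulled back from the total space $Y$ of $\Hom(E,F)$ over a
  product of two partial flag varieties. The formula holds on $Y$,
  which is smooth and has torsion-free Chow groups. Both $X$ and the
  degeneracy locus in $Y$ are Cohen--Macaulay, and the codimension is
  preserved. So the class of that locus pulls back to $[D_w(\phi)]$,
  by \cite[\S 7.1]{intersection} applied to the graph of $X \to Y$.
\end{proof}

\subsection{Some remarks.}

\begin{remark} The part of $\Schub_w$ of degree $\ell(w)$ is the
  Schubert functor of Kra\'skiewicz and Pragacz. Setting $y = 0$ in
  Corollary~\ref{cor:char} recovers their theorem \cite[Theorem 4.1,
  Remark 5.3]{KP} that its character is the single Schubert
  polynomial, in every characteristic. We have not reproved the basis
  or the filtration of \cite[\S 2.3]{sam}, since the main theorem no
  longer depends on them.
\end{remark}

\begin{remark} Write $w_0 = s_{j_k} \cdots s_{j_1} w$ with $k =
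  \ell(w_0) - \ell(w)$. By \eqref{eq:M}, $M_w \cong \YY_{j_1} \cdots
  \YY_{j_k} M_{w_0}$, and $M_{w_0}$ is the coordinate ring of the
  linear space $Z_{w_0}$ twisted by a character. So $M_w$ is the
  direct image of a line bundle under
  \[
  Q_{j_1} \times^B \cdots \times^B Q_{j_k} \times^B Z_{w_0} \to Z_w.
  \]
  The source is a vector bundle over a Bott--Samelson variety. This is
  a geometric construction of the kind asked for in \cite[Remark
  4.6]{sam}.
\end{remark}

\end{document}
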